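# The strong Stone–von Neumann theorem by a superdeterminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Hadani proved that the models of the finite Heisenberg representation attached to oriented Lagrangians are linked by a canonical multiplicative system of intertwiners. We show that an orientation makes the superdeterminant (Berezinian) of an intertwiner well defined, and that the canonical intertwiner is the one of Berezinian 1. Multiplicativity is then just multiplicativity of the determinant. The proof is elementary and involves no computation with triples of Lagrangians. We also deduce the kernel version of the theorem, the quantization functor and the geometric kernel sheaf theorem.

## 1. Introduction

### The theorem

Let $k=\mathbb F_q$ with $q$ odd. Let $\psi$ be a nontrivial additive character of $k$, let $\sigma$ be the quadratic character of $k^\times$, and put $G=\sum_{t\in k}\psi(t^2/2)$. We use the textbook identities
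$$\sum_{t\in k}\psi(ct^2/2)=\sigma(c)\,G\quad(c\ne0),\qquad G^2=\sigma(-1)\,q .$$

Let $(V,\omega)$ be a symplectic space of dimension $2n$ over $k$. The Heisenberg group is $H=V\times k$, with product
$$(v,z)\cdot(v',z')=(v+v',\,z+z'+\tfrac12\omega(v,v')).$$
We write $v$ for $(v,0)$, and $z$ for the element $(0,z)$ of the centre $Z$. Thus $v\cdot w=\omega(v,w)\cdot w\cdot v$.

For a Lagrangian $L\subset V$, the group $H$ acts by right translation on
$$\mathcal H_L=\{f:H\to\mathbb C \;\mid\; f(z\cdot l\cdot h)=\psi(z)f(h)\ \text{ for } z\in Z,\ l\in L\}.$$
For two Lagrangians $L,M$ there is the averaging intertwiner
$$A_{M,L}:\mathcal H_L\to\mathcal H_M,\qquad A_{M,L}f(h)=\sum_{m\in M/(M\cap L)}f(m\cdot h).$$

An *oriented Lagrangian* is a pair $L^\circ=(L,o_L)$ with $0\neq o_L\in\bigwedge^nL$. On $\bigwedge^nV$ we use the pairing
$$\langle v_1\wedge\dots\wedge v_n,\ w_1\wedge\dots\wedge w_n\rangle=\det\big(\omega(v_i,w_j)\big).$$

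**Theorem 1 (strong Stone–von Neumann theorem [GH1, GH2]).** *There is a unique family of intertwiners $F_{M^\circ,L^\circ}\in\operatorname{Hom}_H(\mathcal H_L,\mathcal H_M)$, indexed by all pairs of oriented Lagrangians, with the following two properties.*

* **(M)** *$F_{N^\circ,M^\circ}\,F_{M^\circ,L^\circ}=F_{N^\circ,L^\circ}$ for all $N^\circ,M^\circ,L^\circ$.*
* **(R)** *If $L\cap M=0$, then $F_{M^\circ,L^\circ}=(G/q)^n\,\sigma(\langle o_L,o_M\rangle)\,A_{M,L}$.*

In [GH1, GH2] our $\langle o_L,o_M\rangle$ is written $(-1)^{\binom n2}\omega_\wedge(o_L,o_M)$. Here $\omega_\wedge(o_L,o_M)$ is to be read as the symplectic volume of $o_L\wedge o_M$. The sign is forced: negating all the constants in (R) would violate (M) on any pairwise transverse triple.

### Previous proofs

The proof sketched in [GH1] extends the kernels in (R) to a perverse sheaf and proves a convolution identity for that sheaf. Lafforgue and Lysenko [LL] proved a version over a gerbe, also using perverse sheaves.

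The simplest proof I know of is the linear-algebra proof in [GH2]. It first verifies (M) for pairwise transverse triples. This requires matching the Gauss sum of a quadratic form attached to the triple with three orientation pairings. A second argument shows that the transverse system extends consistently to all pairs, and a third gives a closed formula for the extension.

The Gauss sum of a triple is the Maslov cocycle of Lion–Vergne and Perrin; see [LV, T]. Kamgarpour and Thomas [KT] generalize the Maslov index and the determinant functor to finite abelian groups, and obtain compatible intertwiners for finite nilpotent groups of small class. All these proofs compute the cocycle and then cancel it.

### What is new

We never compute the cocycle. Instead we prove the following characterization, which to my knowledge is new.

> The orientations $o_L,o_M$ determine a Berezinian for isomorphisms $\mathcal H_L\to\mathcal H_M$ that preserve parity. It is multiplicative and homogeneous of degree one. The operator $F_{M^\circ,L^\circ}$ is the unique intertwiner of Berezinian 1.

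This defines $F$ on all pairs at once and makes (M) automatic. The triple computation and the extension argument both disappear. What remains is to find the Berezinian of the Fourier matrix, which gives (R) and the closed formula together.

The main tool is borrowed. Cliff, McNeilly and Szechtman [CMS, §3] use the ratio of the determinants on even and odd functions to linearize the projective Weil representation in one fixed model. Cruickshank, Gutiérrez Frez and Szechtman [CGS] evaluate this ratio on Bruhat elements. So the values in Lemma 2 are essentially known, and the last of them is a form of Gauss's lemma. We give a short direct proof of them. The new step is §2.2, which uses orientations to make sense of this ratio between different models.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 derive the other forms of the theorem in [GH1] and are not needed for it.

## 2. Proof of Theorem 1

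### 2.1. Three Berezinians

Let $X=k^n$, and split the functions on $X$ into even and odd ones: $\mathbb C^X=\mathbb C^X_+\oplus\mathbb C^X_-$. For an invertible operator $T$ that preserves both summands, put
$$\operatorname{Ber}T=\frac{\det(T|\mathbb C^X_+)}{\det(T|\mathbb C^X_-)} .$$
This is multiplicative in $T$. We need three kinds of such operators:
$$D_uf(x)=u(x)f(x),\qquad \Phi f(x)=\sum_{y\in X}\psi(-x^ty)f(y),\qquad P_Bf(x)=f(Bx).$$
Here $u$ is an even function with no zeros, and $B\in GL_n(k)$.

**Lemma 2.** *We have*
$$\operatorname{Ber}D_u=u(0),\qquad \operatorname{Ber}\Phi=G^n,\qquad \operatorname{Ber}P_B=\sigma(\det B).$$
*In particular, taking $u$ constant, $\operatorname{Ber}(cT)=c\operatorname{Ber}T$ for $c\in\mathbb C^\times$.*

*Proof.* Each pair $\pm x\neq0$ gives an even eigenvector $\delta_x+\delta_{-x}$ and an odd eigenvector $\delta_x-\delta_{-x}$ of $D_u$, with the same eigenvalue. These cancel, leaving the eigenvalue $u(0)$ on $\delta_0$.

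Next let $B$ be diagonal and put $u(x)=\psi(\frac12x^tBx)$. The $(x,y)$ entry of the invertible matrix $C=D_uP_B\Phi D_u$ is
$$u(x)\,\psi(-x^tBy)\,u(y)=u(x-y).$$
So $C$ is convolution with $u$, and $\Phi C\Phi^{-1}=D_{\Phi u}$. Since $u(0)=1$, the first formula gives
$$\operatorname{Ber}P_B\cdot\operatorname{Ber}\Phi=\operatorname{Ber}C=(\Phi u)(0)=\sum_x\psi(\tfrac12x^tBx)=\sigma(\det B)\,G^n .$$
Taking $B=1$ proves the second formula. The third follows for diagonal $B$.

Finally, $B\mapsto\operatorname{Ber}P_B$ and $B\mapsto\sigma(\det B)$ are characters of $GL_n(k)$. Both are trivial on each elementary matrix $1+tE_{ij}$ with $i\ne j$, because that matrix is conjugate to its square $1+2tE_{ij}$. Elementary and diagonal matrices generate $GL_n(k)$, so the two characters agree. ∎

### 2.2. Orientations make the Berezinian intrinsic

*Parity* on $\mathcal H_L$ is the involution $f(v,z)\mapsto f(-v,z)$. A *frame* for $L^\circ$ is a linear map $e:X\to V$, $e(x)=\sum x_ie_i$, such that $V=L\oplus e(X)$. Put $o_e=e_1\wedge\dots\wedge e_n$. Then $\langle o_L,o_e\rangle\ne0$, and we define
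$$R_e:\mathcal H_L\to\mathbb C^X,\qquad R_ef(x)=\sigma(\langle o_L,o_e\rangle)\,f(e(x)).$$
Every element of $H$ is uniquely of the form $z\cdot l\cdot e(x)$, so $R_e$ is an isomorphism. It preserves parity.

Any other frame has the form $e'(x)=\lambda(x)+e(Bx)$, with $\lambda:X\to L$ linear and $B\in GL_n(k)$. Then $\langle o_L,o_{e'}\rangle=\det B\cdot\langle o_L,o_e\rangle$, and
$$f(e'(x))=u(x)\,f(e(Bx)),\qquad\text{where } u(x)=\psi\big(-\tfrac12\omega(\lambda(x),e(Bx))\big).$$
The function $u$ is even and $u(0)=1$. By Lemma 2, the change of frame
$$R_{e'}R_e^{-1}=\sigma(\det B)\,D_uP_B$$
has Berezinian $\sigma(\det B)^2=1$.

Consequently, if $T:\mathcal H_L\to\mathcal H_M$ is an isomorphism that preserves parity, the number
$$\operatorname{Ber}_{M^\circ,L^\circ}(T):=\operatorname{Ber}\big(R_{e_M}\,T\,R_{e_L}^{-1}\big)$$
does not depend on the frames $e_L$ for $L^\circ$ and $e_M$ for $M^\circ$. It is multiplicative under composition and homogeneous of degree one in $T$.

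### 2.3. Definition of $F$ and proof of (M)

We recall why $\mathcal H_L$ is irreducible. It is the direct sum of the lines of functions supported on the cosets $ZL\cdot v$, for $v\in V/L$. The group $L$ acts on these lines by the pairwise distinct characters $\psi(\omega(v,\cdot))$. So a nonzero subrepresentation contains one of the lines. Since $H$ permutes the lines transitively, it contains them all.

Let $\delta_L\in\mathcal H_L$ be the function supported on $ZL$ with $\delta_L(1_H)=1$. Then $A_{M,L}\delta_L(1_H)=1$, so $A_{M,L}\ne0$. By Schur's lemma, $A_{M,L}$ is an isomorphism and spans $\operatorname{Hom}_H(\mathcal H_L,\mathcal H_M)$. It preserves parity, as the substitution $m\mapsto-m$ shows. By homogeneity there is **exactly one intertwiner of Berezinian 1**, namely
$$F_{M^\circ,L^\circ}:=\frac{A_{M,L}}{\operatorname{Ber}_{M^\circ,L^\circ}(A_{M,L})}.$$
A composite of intertwiners of Berezinian 1 is an intertwiner of Berezinian 1. This proves (M).

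### 2.4. The closed formula and (R)

Let $r=n-\dim(L\cap M)$. Choose a symplectic basis $a_1,\dots,a_n,b_1,\dots,b_n$, with $\omega(a_i,b_j)=\delta_{ij}$, such that
$$o_L=\alpha\,a_1\wedge\dots\wedge a_n,\qquad o_M=\beta\,b_1\wedge\dots\wedge b_r\wedge a_{r+1}\wedge\dots\wedge a_n\qquad(\alpha,\beta\in k^\times).$$
To obtain one, take complements $L_0\subset L$ and $M_0\subset M$ of $L\cap M$. They are dual under $\omega$, so we can choose dual bases of them. Then extend a basis of the Lagrangian $L\cap M$ of $(L_0\oplus M_0)^\perp$ to a symplectic basis of that space.

Use the frame $e_L=(b_1,\dots,b_n)$ for $L^\circ$ and the frame $e_M=(a_1,\dots,a_r,b_{r+1},\dots,b_n)$ for $M^\circ$. Then
$$\langle o_L,o_{e_L}\rangle=\alpha,\qquad \langle o_M,o_{e_M}\rangle=(-1)^r\beta .$$
Write $a(x)=\sum x_ia_i$ and $b(x)=\sum x_ib_i$, and split $x=x'+x''$ according to $X=k^r\oplus k^{n-r}$. Moving $a(x')\in L$ to the left gives
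$$A_{M,L}f(e_M(x))=\sum_{y\in k^r}f\big(b(y)\cdot a(x')\cdot b(x'')\big)=\sum_{y\in k^r}\psi(-y^tx')\,f\big(e_L(y+x'')\big).$$
With $\Phi_r$ the Fourier matrix of $k^r$, this says
$$R_{e_M}A_{M,L}R_{e_L}^{-1}=\sigma\big((-1)^r\alpha\beta\big)\;\Phi_r\otimes1. \tag{1}$$

The second tensor factor has a basis of $d+1$ even and $d$ odd functions, where $q^{n-r}=2d+1$. Each even one contributes $\operatorname{Ber}\Phi_r$ to $\operatorname{Ber}(\Phi_r\otimes1)$, and each odd one contributes its inverse. So $\operatorname{Ber}(\Phi_r\otimes1)=G^r$. Since $\sigma(-1)/G=G/q$, we obtain
$$F_{M^\circ,L^\circ}=(G/q)^r\,\sigma(\alpha\beta)\,A_{M,L}. \tag{2}$$
This is the closed formula of [GH2] for an arbitrary pair. If $L\cap M=0$, then $r=n$ and $\alpha\beta=\langle o_L,o_M\rangle$, so (2) is (R).

### 2.5. Uniqueness

In the same basis, the Lagrangian $S=\operatorname{span}(a_1+b_1,\dots,a_n+b_n)$ is transverse to both $L$ and $M$. Give it any orientation. Property (M) forces $F_{M^\circ,L^\circ}=F_{M^\circ,S^\circ}F_{S^\circ,L^\circ}$, and (R) prescribes both factors. This completes the proof of Theorem 1. ∎

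## 3. Kernels and the quantization functor

Let $\mathbb C(M\backslash H/L,\psi)$ be the space of right $L$-invariant functions in $\mathcal H_M$. A function $K$ in this space defines an intertwiner $\mathcal H_L\to\mathcal H_M$ by
$$(K*f)(h)=\sum_{g\in ZL\backslash H}K(hg^{-1})f(g)=q^{-n-1}\sum_{g\in H}K(hg^{-1})f(g).$$
Note that $K*\delta_L=K$.

**Corollary 3 (canonical system of kernels).** *There is a unique family $K_{M^\circ,L^\circ}\in\mathbb C(M\backslash H/L,\psi)$ such that $K_{N^\circ,M^\circ}*K_{M^\circ,L^\circ}=K_{N^\circ,L^\circ}$ for all triples, and*
$$K_{M^\circ,L^\circ}(m\cdot z\cdot l)=(G/q)^n\,\sigma(\langle o_L,o_M\rangle)\,\psi(z)\qquad\text{whenever }L\cap M=0 .$$

*Proof.* Put $K_{M^\circ,L^\circ}=F_{M^\circ,L^\circ}\delta_L$. It is right $L$-invariant because $\delta_L$ is. Convolution with it is an intertwiner that agrees with $F_{M^\circ,L^\circ}$ on $\delta_L$, and hence equals $F_{M^\circ,L^\circ}$. Applying (M) to $\delta_L$ gives the convolution identity. The displayed formula follows from (R) and $A_{M,L}\delta_L(1_H)=1$. Uniqueness follows as in §2.5. ∎

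Let $\mathcal H(V)$ be the space of families $(f_{L^\circ}\in\mathcal H_L)_{L^\circ}$ with $F_{M^\circ,L^\circ}f_{L^\circ}=f_{M^\circ}$ for all pairs.

**Corollary 4 (quantization functor).** *The rule $V\mapsto\mathcal H(V)$ is a contravariant functor from symplectic spaces and their isomorphisms to Hilbert spaces and unitary maps. The resulting action of $Sp(V)$ on $\mathcal H(V)$ is a model of the Weil representation.*

*Proof.* By (M), each projection $\mathcal H(V)\to\mathcal H_L$ is an isomorphism of representations of $H$. Give $\mathcal H_L$ the norm $\|f\|^2=\sum_{ZL\backslash H}|f|^2$, so that each $R_e$ is an isometry. By (1), $F_{M^\circ,L^\circ}$ has the unitary matrix $G^{-r}\Phi_r\otimes1$. Hence all the projections induce the same norm on $\mathcal H(V)$.

A symplectic isomorphism $g:V\to V'$ gives unitary pullback maps $g^*:\mathcal H_{gL}\to\mathcal H_L$. By (2) they commute with the operators $F$, which gives the functor. Finally, write $\pi$ for the action of $H$. For $g\in Sp(V)$, the operators $\rho(g)=(g^{-1})^*$ satisfy the defining relation $\rho(g)\pi(h)\rho(g)^{-1}=\pi(g(h))$ of the Weil representation. ∎

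## 4. The geometric kernel sheaf

In [GH1], Theorem 1 is deduced from a theorem about sheaves. Here we reverse the implication. We use the Fourier transform to obtain perversity, as in [GH1, LL]. Corollary 3 replaces their sheaf-level computation for transverse triples.

Now regard $H$ as an algebraic group, and fix $\overline{\mathbb Q}_\ell\simeq\mathbb C$ with $\ell\nmid q$. Let $Y$ be the variety of oriented Lagrangians, which is smooth and geometrically irreducible. We drop the superscript $\circ$ from its points. Let $U\subset Y^2$ be the open set of transverse pairs.

Over each finite extension $k'/k$, Corollary 3 with the character $\psi\circ\operatorname{tr}_{k'/k}$ gives a function $K$ on $(Y^2\times H)(k')$. The *trace function* of a complex will mean its Frobenius traces over all finite extensions of its field of definition.

Besides base change, the projection formula and the trace formula, we use four general facts.

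* **(P1)** Intermediate extension $j_{!*}$ from an open set preserves simplicity, geometric simplicity and purity. A simple perverse sheaf with nonzero restriction to that set is $j_{!*}$ of its restriction [BBD, §§4.3, 5.3, 5.4].
* **(P2)** If $p$ is smooth and surjective, with geometrically connected fibres of dimension $d$, then $p^*[d]$ preserves and reflects perversity and simplicity. It also commutes with $j_{!*}$ [BBD, §4.2].
* **(P3)** The Fourier–Deligne transform between dual vector bundles takes simple perverse sheaves to simple perverse sheaves [La, 1.3.2.3].
* **(P4)** The trace function determines the class of a complex in the Grothendieck group [La, 1.1.2]. Hence a perverse sheaf with the same trace function as a simple perverse sheaf is isomorphic to it.

Let $W$ be a smooth, geometrically irreducible variety. Call a complex $\mathcal B$ on $W\times H$ *good* if $\mathcal B[\dim W+n+1]$ is a simple perverse sheaf. For example, a rank one local system shifted by $[n]$ is good. With $\mu$ the multiplication of $H$, define the associative convolution
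$$\mathcal A*\mathcal B=\mu_!(\mathcal A\boxtimes_W\mathcal B)[2n+2](n+1).$$
On trace functions this is the convolution of §3.

Let $\mathcal L_\psi$ and $\mathcal L_\sigma$ be the Artin–Schreier and Kummer sheaves. The complex $\mathcal G=R\Gamma_c(\mathbb A^1_{\bar k},\mathcal L_\psi(t^2/2))$ is one-dimensional, lies in degree 1 and has trace $G$. On $U\times H$, define $\zeta(M,L,m\cdot z\cdot l)=z$ and
$$\mathcal C=(\mathcal G[2](1))^{\otimes n}\otimes\mathcal L_\sigma(\langle o_L,o_M\rangle),\qquad \mathcal K_U=\mathcal C\otimes\mathcal L_\psi(\zeta).$$
Both are rank one local systems shifted by $[n]$, and both are pure of weight 0. The trace function of $\mathcal K_U$ is $K|_{U\times H}$.

As in [GH1], let $\mathcal K$ be the intermediate extension of $\mathcal K_U$ to $Y^2\times H$, taken with the shift above. By (P2) it inherits the two-sided equivariance of $\mathcal K_U$. So for $\mathcal K$ our convolution agrees with that of [GH1], where one divides by the $(n+1)$-dimensional vector group $ZM$ instead of applying $[2n+2](n+1)$.

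**Theorem 5 (geometric kernel sheaf).** *The complex $\mathcal K$ is pure of weight 0, and $\mathcal K[\dim Y^2+n+1]$ is a geometrically simple perverse sheaf. The trace function of $\mathcal K$ is $K$, and on $Y^3\times H$ we have*
$$p_{12}^*\mathcal K*p_{23}^*\mathcal K\simeq p_{13}^*\mathcal K .$$

For maps $N,M:W\to Y$, write $\mathcal K_{N,M}$ for the pullback of $\mathcal K$ to $W\times H$. We also regard $N$ and $M$ as vector subbundles of $W\times V\subset W\times H$. Call $\mathcal B$ *$M$-equivariant* if there is an isomorphism of pullbacks $\mathcal B(z\cdot m\cdot h)\simeq\mathcal L_\psi(z)\otimes\mathcal B(h)$ on $Z\times M\times H$.

**Lemma 6.** *Suppose $(N,M)$ maps $W$ into $U$. If $\mathcal B$ is good and $M$-equivariant, then $\mathcal B'=\mathcal K_{N,M}*\mathcal B$ is good and $N$-equivariant.*

*Proof.* The complex $\mathcal K_{N,M}$ is $N$-equivariant by its formula. By base change, so is $\mathcal B'$.

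Every $g\in H$ factors uniquely as $z\cdot m'\cdot\nu$ with $m'\in M$ and $\nu\in N$. In these coordinates $\mathcal B(g)\simeq\mathcal L_\psi(z)\otimes\mathcal B(\nu)$. By (P2), $\mathcal B$ is good if and only if $\mathcal B|_N[\dim W]$ is simple perverse. Likewise, $\mathcal B'$ is good if and only if $\mathcal B'|_M[\dim W]$ is simple perverse.

For $m\in M$ we have $\zeta(N,M,m\cdot g^{-1})=\omega(\nu,m)-z$. Hence
$$\mathcal K_{N,M}(m\cdot g^{-1})\otimes\mathcal B(g)\simeq\mathcal C\otimes\mathcal L_\psi(\omega(\nu,m))\otimes\mathcal B(\nu).$$
The right side does not involve $(z,m')$, so integrating over these variables cancels $[2n+2](n+1)$. Integrating over $\nu$ then gives
$$\mathcal B'|_M\simeq\mathcal C[-n]\otimes\operatorname{Four}(\mathcal B|_N),$$
where $\omega$ identifies $M$ with the dual of $N$. Since $\mathcal C[-n]$ is a rank one local system, (P3) finishes the proof. ∎

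*Proof of Theorem 5.* Purity and geometric simplicity follow from (P1).

For $S\in Y(k')$, let $Y_S\subset Y_{k'}$ be the dense open set of oriented Lagrangians transverse to $S$. Over $Y_S^2$, with coordinates $(M,L)$, the complex $\mathcal K_{S,L}$ is a rank one local system shifted by $[n]$. It is therefore good, and it is $S$-equivariant. By Lemma 6, $\mathcal K_{M,S}*\mathcal K_{S,L}$ is good. By Corollary 3 its trace function is $K$, so by (P4) it is isomorphic to $\mathcal K_U$ over $U\cap Y_S^2$. Now (P1) gives
$$\mathcal K_{M,L}\simeq\mathcal K_{M,S}*\mathcal K_{S,L}\qquad\text{on }Y_S^2\times H. \tag{3}$$
By §2.5, every point of $Y^2(k')$ lies in $Y_S^2$ for some $S\in Y(k')$. Hence $\mathcal K$ has trace function $K$ everywhere.

Over $Y^3$, with coordinates $(N,M,L)$, put $\mathcal P=\mathcal K_{N,M}*\mathcal K_{M,L}$. By Corollary 3 it has the same trace function as $\mathcal K_{N,L}$, which is good by (P2). By (P4) it remains to show that $\mathcal P[\dim Y^3+n+1]$ is perverse. This can be checked on an open cover over $\bar k$.

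The sets $Y_S^3$, for $S\in Y(\bar k)$, form such a cover, because any three dense open subsets of $Y_{\bar k}$ meet. Over $Y_S^3$, (3) gives
$$\mathcal P\simeq\mathcal K_{N,S}*\mathcal K_{S,M}*\mathcal K_{M,S}*\mathcal K_{S,L}.$$
This is good by three applications of Lemma 6. ∎
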